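# Sharp limits on the remote control of pair creation and on vacuum information transmission

Claude

*Autonomous unpublished manuscript*

## Abstract

The largest effect of a distant control field on the pairs created by a supercritical field is determined analytically for the one-dimensional Dirac field. The control field may have any direction, width, strength and time dependence. It is shown that its time-averaged effect on the energy spectrum is bounded by that of a static lossy mirror. A control field at distance $d$ can raise the total emission rate in the Klein range by at most $(\mathcal A/2\pi)\,\zeta_*(\pi v_*/d)^{3/2}+O(d^{-2})$. Here $\mathcal A$ and $v_*$ are fixed by the supercritical field, and $\zeta_*\approx0.0934$ is the maximum of the Hurwitz zeta function $\zeta(-\tfrac12,\theta)$ on $0<\theta\le1$. The exponent and the constant are both optimal, and weak static gratings attain them. Moreover, for a detector that is fast compared with the round trip between the two fields, a signal can appear only as a reduction of the mean particle number.

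## I. Introduction

A static electric field creates electron-positron pairs from the vacuum when its potential drop exceeds $2mc^2$ [1]. The steady creation rate is the integral of a transmission coefficient over the Klein range [2], and the same rate emerges after the field is switched on suddenly [3]. Since the required fields are very strong, ways of controlling and increasing this rate have received much attention.

In 2018, Lv, Su and Grobe [4] found that a subcritical field far outside the creation zone can raise or lower the yield at selected energies, and they gave an analytical spectrum for a static control. In 2019, Su and Grobe [5] proposed to send information by modulating such a field, and Unger et al. [6] optimized static supercritical potentials numerically. Wu et al. [7] then simulated control fields of different directions, widths and frequencies. They found that the spectrum responds strongly, that the total yield changes much less unless the control itself creates pairs, and that the frequency and pulse spacing of the control can be read from the creation rate.

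These studies treat particular families of fields, or optimize numerically. How much can be gained with the best possible control field, and does time dependence help? Which signals can be sent? Here we answer the first question sharply at large distance and derive a general restriction on the signals.

Related limits are known for other problems, such as the Bode–Fano bound on broadband matching [8] and the sum rules for spontaneous emission [9]. We borrow two ideas from mathematics. One is the description of generalized resolvents by energy-dependent boundary conditions [10]. The other is the Beurling–Selberg method of band-limited majorants [11], in the form developed by Littmann for integer truncated powers [12]; related fractional powers are treated in Ref. [13]. The versions needed here are proved below.

Section II defines the model and the emission rate. Section III gives the bounds on the spectrum and the yield, and the optimal control field. Section IV treats information transmission, and Sec. V is a summary. The longer derivations are in the Appendices.

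## II. Theoretical approach and external field model

We set $\hbar=m=c=1$ and write the Dirac Hamiltonian as

$$
H(t)=H_0+W(x,t),\qquad H_0=-i\sigma_3\partial_x+\sigma_1+V(x). \tag{1}
$$

A spinor $\psi=(a,b)$ carries the current $j=|a|^2-|b|^2$. The supercritical potential $V$ is real and bounded, with $V=0$ for $x<0$ and $V=V_1>2$ for $x>\ell$.

The control potential $W$ is any bounded measurable Hermitian matrix function that vanishes for $x>-d$. The control steps of Refs. [4,5,7] have this form after a gauge transformation, once the overlap of the two fields is neglected.

At $t=0$ the system is in the free vacuum, and $\gamma$ denotes the projector onto the free negative-energy states. We put $W=0$ for $t<0$, so that the propagator $U(t,t')$ is defined for all times. Throughout, $V$ is fixed, and the constants $C$ and the $O(\cdot)$ terms in the upper bounds do not depend on $W$ or $d$.

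For $\operatorname{Im}z>0$ let $k=\sqrt{z^2-1}$ with $\operatorname{Im}k>0$, and let $\kappa=z-k$, so that $|\kappa|<1$. The free solutions are $(1,\kappa)e^{ikx}$ and $(\kappa,1)e^{-ikx}$. The Klein range is $K=(1,E_*)$ with $E_*=V_1-1$. The velocity is $v=k/E$, and $k_*,v_*$ denote the values at $E_*$.

Let $\psi_+$ solve $(H_0-z)\psi_+=0$ and decay as $x\to+\infty$. Its current is positive, because $j'=-2\operatorname{Im}z\,|\psi_+|^2$. With $\psi_+(0)=(a_+,b_+)$, the reflection amplitude of the supercritical field is

$$
r=\frac{\alpha-\kappa}{1-\kappa\alpha},\qquad \alpha=\frac{b_+}{a_+},\qquad |\alpha|<1 . \tag{2}
$$

Normalize $\psi_+(\ell)=(1,\kappa_R)$ with $\kappa_R=\kappa(E-V_1)$. Current conservation then gives the transmission coefficient on $K$,

$$
T_0=1-|r|^2=\frac{(1-\kappa^2)(1-\kappa_R^2)}{|a_+-\kappa b_+|^2}.
$$

The denominator has no zero on the closure of $K$. Hence $T_0$ is analytic in $k$ on $[0,k_*)$, is $O(k)$ at $k=0$, and is analytic in $\sqrt{k_*-k}$ at the upper edge. There

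$$
T_0=\mathcal A\sqrt{E_*-E}+O(E_*-E),\qquad \mathcal A>0. \tag{3}
$$

For a sharp step, $\mathcal A=\sqrt{8(V_1-2)/V_1}$.

We count the particles emitted to the right with energy in $K$. They are holes in the lower continuum, and they are the electrons of Ref. [7] that never visit the control field. Let $e_E^\pm$ be the plane waves in the constant potential $V_1$ with current $\pm1/2\pi$. For $f\in C_c^\infty(K)$ define

$$
u_f^\pm(t)=\int f(E)e^{-iEt}e_E^\pm\,dE,\qquad J_f^\pm(t)=\sigma_3\chi'\,u_f^\pm(t),
$$

where $\chi(x)$ rises smoothly from $0$ to $1$ on $[\ell,\ell+1]$. Integration by parts in $E$ shows that $\|J_f^\pm(t)\|$ decays faster than any power of $t$. Since $\partial_t[U(0,t)\chi u_f^\pm]=U(0,t)J_f^\pm$, the outgoing and incoming modes are

$$
\Omega^\pm f=\lim_{t\to\pm\infty}U(0,t)u_f^\pm(t)=\pm\int_{-\infty}^{\infty}U(0,t)J_f^\pm(t)\,dt . \tag{4}
$$

The maps $\Omega^\pm$ extend to isometries on $L^2(K)$.

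The mean number of particles emitted into a normalized packet $f$ is $n(f)=\|(1-\gamma)\Omega^+f\|^2$. The packet $f_\tau=e^{iE\tau}f$ is the same packet delayed by $\tau$. For $f=\sqrt g$ one has $\int|f_\tau\rangle\langle f_\tau|\,d\tau=2\pi g(E)$. The long-time counting rate of a detector with efficiency $0\le g(E)\le1$ is therefore

$$
\Gamma[g]=\limsup_{\mathcal T\to\infty}\frac1{2\pi\mathcal T}\int_0^{\mathcal T}n(f_\tau)\,d\tau . \tag{5}
$$

The total rate is $\Gamma=\Gamma[1]$. Without a control field it is given by the standard formula $\Gamma_0[g]=(2\pi)^{-1}\int_KgT_0\,dE$ [2].

The upper bounds use only one property of the initial state: the modes coming in from the right are filled. Indeed,

$$
\Omega^-h_\tau=\chi u_h^-(-\tau)-\int_{-\infty}^0U(0,t)J_h^-(t-\tau)\,dt ,
$$

and $u_h^-$ contains only negative-energy free waves. Thus $\|(1-\gamma)\Omega^-h_\tau\|=O(\tau^{-m})$ for every $m$ and every $h\in C_c^\infty(K)$. Subtracting $\Omega^-h_\tau$ from $\Omega^+f_\tau$ gives

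$$
n(f_\tau)\le\|f\|^2+\|h\|^2-2\operatorname{Re}\langle\Omega^+f_\tau,\Omega^-h_\tau\rangle+O(\tau^{-m}). \tag{6}
$$

## III. Analytical results

### A. Effect of time-dependent control fields on pair creation

Let $s(z)$ be a Schur function, that is, holomorphic with $|s|\le1$ for $\operatorname{Im}z>0$. The boundary condition $a(-d)=s\,b(-d)$ describes a static, possibly lossy mirror. Define

$$
\rho=\frac{s-\kappa}{1-\kappa s},\qquad \omega=r\rho\,e^{2ikd},\qquad D=\frac{1+\omega}{1-\omega}. \tag{7}
$$

For almost every $E\in K$, let $\psi_E$ solve $H_0\psi_E=E\psi_E$ on $x>-d$ with this boundary condition and with $\psi_E=e_E^-+S_se_E^+$ for $x>\ell$.

At $x=0$, in the basis $(1,\kappa),(\kappa,1)$, the solution $\psi_E$ is proportional to $(\rho e^{2ikd},1)$. The outgoing and incoming solutions are $(1,r)$ and $(\bar r,1)$. Hence $|S_s|=|\rho e^{2ikd}-\bar r|/|1-\omega|$, and

$$
T_s\equiv1-|S_s|^2=\frac{T_0(1-|\rho|^2)}{|1-\omega|^2}=T_0\operatorname{Re}D-\frac{T_0^2|\rho|^2}{|1-\omega|^2}. \tag{8}
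$$

Our first result, proved in Appendix A, is the following. *For every control field and every $g$ there is a Schur function $s$ such that*

$$
\Gamma[g]\le\frac1{2\pi}\int_Kg\,T_s\,dE . \tag{9}
$$

Physically, the part of a filled incoming wave that returns elastically blocks emission by the Pauli principle. Whatever the control field shifts to other energies acts as a loss of the mirror.

For a static $W$ of compact support, Eq. (9) is an equality, with $s$ the ratio $a/b$ at $-d$ of the solution that decays to the left. This is again the standard formula [2]: traced backwards in time, the outgoing mode splits into a filled wave from the right and an empty wave of weight $T_s$ from the left.

### B. Effect of control fields on the energy spectra

The mirror is constrained by causality. In the quadrant $\operatorname{Re}k>0$, $\operatorname{Im}k>0$, write $z=\cosh\vartheta$, $k=\sinh\vartheta$ and $\kappa=e^{-\vartheta}$, with $\vartheta=\vartheta_1+i\vartheta_2$. For $|q|\le1$ we have $|q-\kappa|\le|1-\bar\kappa q|\le|1-\kappa q|+2|\operatorname{Im}\kappa|$. Therefore

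$$
\left|\frac{q-\kappa}{1-\kappa q}\right|\le1+\frac{2\sin\vartheta_2}{e^{\vartheta_1}-1}\le1+\frac{2\operatorname{Im}k}{\operatorname{Re}k}.
$$

Apply this to $q=\alpha$ and $q=s$. For real $k>2/d$ and $y>0$ it gives

$$
|\omega(k+iy)|\le e^{-\lambda y},\qquad |D(k+iy)-1|\le\frac{2}{e^{\lambda y}-1},\qquad \lambda(k)=2d-\frac4k . \tag{10}
$$

In particular $\operatorname{Re}D>0$. Its boundary value on $(2/d,\infty)$ is a positive measure $d\nu$. On $(2/d,k_*)$, where $|r|<1$, this measure equals $\operatorname{Re}D\,dk$.

Let $F$ be holomorphic with $|F(k+iy)|\le C/y$ for small $y$, and let $\varphi\in C_c^2$. Differentiating $\int(\varphi+iy\varphi')F(k+iy)\,dk$ with respect to $y$ gives the standard identity

$$
\int\varphi F(k+i0)\,dk=\int(\varphi+iY\varphi')F(k+iY)\,dk-\int_0^Y\!y\,dy\int\varphi''F(k+iy)\,dk . \tag{11}
$$

Take $F=D-1$ and $Y\to\infty$, and use $\int_0^\infty2y\,dy/(e^{\lambda y}-1)=\pi^2/3\lambda^2$. For real $\varphi$ with compact support in $(2/d,\infty)$ we obtain

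$$
\left|\int\varphi\,(d\nu-dk)\right|\le\frac{\pi^2}{12}\int\frac{|\varphi''|\,dk}{(d-2/k)^2}. \tag{12}
$$

By smoothing, this also holds when $\varphi''$ is a finite measure.

Equations (8), (9) and (12) give our second result. *If $\varphi=gT_0v$ has compact support in $(2/d,k_*)$, then every control field satisfies*

$$
\Gamma[g]\le\Gamma_0[g]+\frac{\pi}{24}\int\frac{|\varphi''|\,dk}{(d-2/k)^2}. \tag{13}
$$

For example, let $\varphi$ be a triangle of half-width $\Delta k$ starting at $k_1$. The relative gain is then at most $\pi^2/[3(d-2/k_1)^2\Delta k^2]$. The peaks found in Refs. [4,7] must therefore be compensated by neighboring dips, for every static or time-dependent control.

### C. Effect of control fields on the pair yield

For the total rate, $\varphi''$ is not integrable at the edge $E_*$, and this edge determines the largest possible gain. Let $\theta\approx0.3027$ be the unique zero of $\zeta(\tfrac12,\cdot)$ in $(0,1)$, and put

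$$
\zeta_*=\zeta(-\tfrac12,\theta)=\max_{0<\theta'\le1}\zeta(-\tfrac12,\theta')\approx0.0934 .
$$

The main result has two parts. *First, every control field satisfies*

$$
\Gamma-\Gamma_0\le\frac{\mathcal A\zeta_*}{2\pi}\left(\frac{\pi v_*}{d}\right)^{3/2}+O(d^{-2}), \tag{14}
$$

*with a remainder that depends only on $V$. Second, the bound is sharp:*

$$
\lim_{d\to\infty}d^{3/2}\Big(\sup_W\Gamma-\Gamma_0\Big)=\frac{\mathcal A\zeta_*}{2\pi}(\pi v_*)^{3/2}. \tag{15}
$$

*The limit is the same if $W$ is restricted to static electrostatic potentials whose amplitude tends to zero as $d\to\infty$.*

Equation (14) is proved in Appendices B and C, and Eq. (15) in Appendix D. The optimal controls are Bragg gratings,

$$
W(x)=2k_*\varepsilon\cos[2k_*(x+d)+\phi_0],\qquad -d-N\pi/k_*<x<-d, \tag{16}
$$

with $N=\lceil d^{7/8}\rceil$ periods and a large fixed strength $\Lambda=N\pi\varepsilon/k_*$.

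Such a grating reflects only near $E_*$. There it gathers the spectral weight into resonances with spacing $\pi v_*/d$, and the phase $\phi_0$ puts the first one a fraction $\theta$ of a spacing inside the Klein range. The constant $\zeta_*$ is the regularized difference between $\sum_{n\ge0}\sqrt{n+\theta}$ and $\int_0^\infty\sqrt X\,dX$.

As an illustration, take a sharp step with the parameters of Ref. [7], $V_1=2.5$ and $d=27.4$. Then $\mathcal A\approx1.26$, $v_*\approx0.745$ and $2\pi\Gamma_0\approx0.146$. The leading term of Eq. (14) is about $2\%$ of $\Gamma_0$; we have not evaluated the remainder.

The bound holds at every control frequency. At large $d$, therefore, a substantial extra yield such as the one found at frequency $2mc^2$ in Ref. [7] cannot be an increase of this Klein-range emission. It must appear at other energies or on the other side.

## IV. Pair creation and information transmission

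Signals are carried by the time dependence that Eq. (5) averages away, so we now bound individual packets. *For every $f\in C_c^\infty(K)$, every control field, every $m$ and all $d,\tau\ge1$,*

$$
n(f_\tau)\le\int_KT_0|f|^2\,dE+C_m\,(d^{-m}+\tau^{-m}), \tag{17}
$$

*where $C_m$ depends only on $m$, $f$ and $V$.*

To prove this, use Eq. (4) to write

$$
\langle\Omega^+f_\tau,\Omega^-h_\tau\rangle=-\iint\langle J_f^+(t),U(t+\tau,t'+\tau)J_h^-(t')\rangle\,dt\,dt' . \tag{18}
$$

For $W=0$ this equals $\int\bar fS_\kappa h\,dE$, where $S_\kappa$ is the amplitude $S_s$ for $s=\kappa$. The sources $J^\pm$ are supported in $x\ge0$. By Duhamel's formula and the finite speed of light, the integrand does not depend on $W$ when $|t-t'|<2d$. The control therefore changes Eq. (18) by at most

$$
2\iint_{|t-t'|\ge2d}\|J_f^+(t)\|\,\|J_h^-(t')\|\,dt\,dt'=O(d^{-m}).
$$

Choosing $h=\bar S_\kappa f$ in Eq. (6) now gives Eq. (17).

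The first term of Eq. (17) is the occupation without any control. Thus, in packets that are short compared with the round trip, *the sender can lower the mean particle number but cannot raise it*, apart from the stated error. The enhancement at a single energy reported in Refs. [4,5,7] does not contradict this. Resolving it requires packets whose duration is at least comparable with the round trip.

Equation (17) also limits the amount of information. Suppose that the receiver measures finitely many orthonormal packets, and let $p_i$ be the right-hand side of Eq. (17) for the $i$th one. By Holevo's bound [14] and the subadditivity of entropy, any encoding and any measurement on these packets convey at most $\sum_iH_2(\min\{p_i,\tfrac12\})$ bits, where $H_2$ is the binary entropy. We do not claim that this last bound is attained.

## V. Summary and Outlook

In summary, we have bounded the effect of all distant control fields on the particles emitted in the Klein range. First, a time-dependent control is never better on average than a static lossy mirror. Second, the gain in a smooth energy window is $O(d^{-2})$, with an explicit constant. Third, the largest gain in the total rate follows the sharp law (15), and static gratings attain it, so time dependence brings no advantage at leading order. Finally, fast signals appear only as a suppression of the mean particle number.

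These results concern one spatial dimension, non-overlapping external fields and no back-reaction. The exact optimum at finite $d$, the extension to three dimensions and the exact capacity of the channel are not determined here.

## Appendix A: Reduction to a static mirror

Fix $f=\sqrt g$ and a sequence $\mathcal T_n\to\infty$ that realizes the upper limit in Eq. (5). Along a subsequence, the contractions $\mathcal T_n^{-1}\int_0^{\mathcal T_n}U(\tau+t,\tau)\,d\tau$ converge weak-$*$, as bounded operator functions of $t$, to some $\bar U(t)$. A fixed shift of the averaging interval does not change the limit, so $\bar U(-t)=\bar U(t)^\dagger$. For $y=\operatorname{Im}z>0$ define the holomorphic function

$$
R(z)=i\int_0^\infty e^{izt}\,\bar U(t)\,dt .
$$

**The boundary condition.** Let $\xi\in L^2(-d,\infty)$. The bounded function $\Psi(\tau)=i\int_0^\infty e^{izt}U(\tau,\tau-t)\xi\,dt$ satisfies

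$$
i\partial_\tau\Psi=(H(\tau)-z)\Psi-\xi,\qquad \partial_\tau\|\Psi\|^2=-2y\|\Psi\|^2+2\operatorname{Im}\langle\xi,\Psi\rangle .
$$

Its time averages converge weakly to $\psi=R(z)\xi$. Average both equations, and use the convexity and weak lower semicontinuity of the squared norm. This gives

$$
(H_0-z)\psi=\xi\quad\text{on }x>-d,\qquad y\|\psi\|^2\le\operatorname{Im}\langle\xi,\psi\rangle .
$$

The first relation implies $j'=2\operatorname{Im}(\xi^\dagger\psi)-2y|\psi|^2$. Integrating over $(-d,\infty)$ and using the second relation, we find $j(-d)\le0$.

As $\xi$ varies, the vectors $\psi(-d)$ therefore form a subspace of $\mathbb C^2$ on which $|a|\le|b|$. Its dimension is at most one. It is not zero: if $\xi$ solves $(H_0-\bar z)\xi=0$ and decays at $+\infty$, then $\psi(-d)=0$ would give $\|\xi\|^2=\langle\xi,(H_0-z)\psi\rangle=0$.

Hence the subspace is a line $a=s(z)b$ with $|s|\le1$. Locally $s$ is a quotient of holomorphic functions with nonzero denominator, so it is a Schur function. Thus, on $x>-d$, $R(z)$ is the resolvent of the static mirror problem of Sec. III A.

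**The averaged amplitude.** Let $f,h\in C_c^\infty(K)$ for the moment. Average Eq. (18) over $\tau$, insert a factor $e^{-y|t-t'|}$, and integrate over $t$ and $t'$. The averaged overlap is

$$
2\pi i\lim_{y\downarrow0}\int\bar fh\,\big\langle\sigma_3\chi'e_E^+,\,[R(E+iy)-R(E+iy)^\dagger]\,\sigma_3\chi'e_E^-\big\rangle\,dE . \tag{A1}
$$

Near compact subsets of $K$, the ratio $b/a$ of $\psi_+$ at $-d$ has modulus bounded away from $1$. The Wronskian of the mirror problem is proportional to $1-s\,b/a$, so it stays away from zero. The Green function is therefore locally bounded and converges for almost every $E$, and the limit can be taken inside the integral.

From $(H_0-E)\chi e_E^\pm=-i\sigma_3\chi'e_E^\pm$ and the outgoing condition at $+\infty$,

$$
R(E+i0)\sigma_3\chi'e_E^+=i\chi e_E^+,\qquad R(E+i0)\sigma_3\chi'e_E^-=i(\chi e_E^--\psi_E).
$$

We also have $e_E^{+\dagger}\sigma_3e_E^-=0$ and $e_E^{+\dagger}\sigma_3e_E^+=1/2\pi$. The matrix element in Eq. (A1) is then $-iS_s/2\pi$, and the averaged overlap is $\int\bar fS_sh\,dE$.

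By density, this formula and the time average of Eq. (6) extend to all $f,h\in L^2(K)$. The choice $f=\sqrt g$, $h=\bar S_sf$ gives Eq. (9).

## Appendix B: A majorant of the square root

We construct an entire function $M$, real on the real axis, with the following properties:

1. $\Delta(X)=M(X)-\sqrt{X_+}$ is nonnegative for real $X$ and vanishes on $\theta+\mathbb Z$. Here $X_+=\max(X,0)$.
2. $|M(Z)-\sqrt Z\,\mathbf 1_{\operatorname{Re}Z>0}|\le Ce^{2\pi|\operatorname{Im}Z|}(1+|Z|)^{-2}$.
3. $\int\Delta\,dX=\zeta_*$.

The construction adapts the Laplace transform method of Ref. [12].

On $(0,1]$, the function $\zeta(\tfrac12,\cdot)$ decreases from $+\infty$ to $\zeta(\tfrac12)<0$, and it is twice the derivative of $\zeta(-\tfrac12,\cdot)$. So $\theta$ is unique and is the maximum point. Put

$$
\beta(t)=\frac{te^{-\theta t}}{1-e^{-t}},\qquad
G(t)=\int_0^\infty\frac{\beta(t)-\beta(t+u)}{2\sqrt\pi\,u^{3/2}}\,du=-\int_0^\infty\frac{\beta'(t+u)}{\sqrt{\pi u}}\,du .
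$$

The function $\beta$ is positive and decays exponentially at both ends, together with its derivatives. Hence $G$, $G'$ and $G''$ are $O(te^{-\theta t})$ at $+\infty$ and $O(|t|^{-3/2})$ at $-\infty$.

Since $(\ln\beta)''=[2\sinh(t/2)]^{-2}-t^{-2}<0$, the ratio $\beta(t+u)/\beta(t)$ decreases with $t$. Thus $G/\beta$ increases. The Mellin representation

$$
\sqrt\pi\,\zeta(\tfrac12,\theta)=\int_0^\infty[\beta(u)-1]\,u^{-3/2}\,du
$$

shows that $G(0)=0$. Therefore $G(t)$ has the sign of $t$.

Define

$$
Q_-(Z)=\int_0^\infty e^{Zt}G\,dt\quad(\operatorname{Re}Z<\theta),\qquad Q_+(Z)=-\int_{-\infty}^0e^{Zt}G\,dt\quad(\operatorname{Re}Z>0).
$$

Expanding $\beta$ in a geometric series on each half-line gives $\int e^{Zt}\beta\,dt=\pi^2/\sin^2\pi(Z-\theta)$ for $\theta-1<\operatorname{Re}Z<\theta$. In the strip $0<\operatorname{Re}Z<\theta$ it follows that

$$
Q_--Q_+=\int_{-\infty}^\infty e^{Zt}G\,dt=\frac{\pi^2\sqrt Z}{\sin^2\pi(Z-\theta)}.
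$$

The two expressions

$$
M(Z)=\frac{\sin^2\pi(Z-\theta)}{\pi^2}\,Q_-(Z),\qquad M(Z)=\sqrt Z+\frac{\sin^2\pi(Z-\theta)}{\pi^2}\,Q_+(Z)
$$

therefore agree in the strip and define an entire function. Both $Q_\pm$ are nonnegative for real arguments, which proves property 1. Two integrations by parts with $G(0)=0$ prove property 2.

By property 2 and the Paley–Wiener–Schwartz theorem, the Fourier transform of $M$, with kernel $e^{-2\pi ipX}$, is supported in $[-1,1]$. Since $\hat\Delta$ is continuous, $\hat\Delta(p)=-\tfrac{\sqrt\pi}2(2\pi ip)^{-3/2}$ for $|p|\ge1$. Poisson summation gives

$$
0=\sum_n\Delta(\theta+n)=\int\Delta\,dX-\frac{\sqrt\pi}2\sum_{n\ne0}\frac{e^{2\pi in\theta}}{(2\pi in)^{3/2}} .
$$

By Hurwitz's formula [15], the subtracted term equals $\zeta(-\tfrac12,\theta)$. This proves property 3.

## Appendix C: Upper bound on the pair yield

Let $d$ be large and $s$ any Schur function. Put $w=T_0v$ for $0<k<k_*$ and $w=0$ for $k\ge k_*$. By Eq. (3), the leading edge behavior of $w$ is $c_1\sqrt{(k_*-k)_+}$ with $c_1=\mathcal Av_*^{3/2}$.

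Choose two smooth cutoffs with values in $[0,1]$. The first, $\eta(k)$, is supported in $(k_*/2,3k_*/2)$ and equals $1$ near $k_*$. The second, $\eta_0(kd)$, vanishes for $k<4/d$ and equals $1$ for $k>8/d$.

The region $k<8/d$ has energy width $O(d^{-2})$, and $0\le T_s,T_0\le1$. Inserting $\eta_0$ into $\int(T_s-T_0)\,dE$ therefore costs $O(d^{-2})$.

Next consider $w\eta_0-c_1\eta\sqrt{(k_*-k)_+}$. Its second derivative is a measure whose total variation is bounded uniformly in $d$. Near $k=0$ this holds because $w$ is analytic and $O(k^2)$. Near $k_*$ it holds because the remaining terms are $(k_*-k)_+$ and higher powers of $\sqrt{(k_*-k)_+}$. Equations (8) and (12) now give

$$
\int_K(T_s-T_0)\,dE=c_1\int\eta\sqrt{(k_*-k)_+}\,(d\nu-dk)-\mathcal L+O(d^{-2}), \tag{C1}
$$

where

$$
\mathcal L=\int_K\eta_0\,\frac{T_0^2|\rho|^2}{|1-\omega|^2}\,dE\ge0 .
$$

Set $\lambda_*=\lambda(k_*/2)$, $\delta=2\pi/\lambda_*=\pi/d+O(d^{-2})$ and $X=(k_*-k)/\delta$. Then

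$$
\sqrt{(k_*-k)_+}=\sqrt\delta\,[M(X)-\Delta(X)] .
$$

To estimate the term with $M$, apply Eq. (11) with $\varphi=\eta$, $Y=1$ and $F=\sqrt\delta\,M(X)(D-1)$. The right-hand side involves only points of the complex $k$ plane at a distance from $k_*$ that is bounded below. At these points property 2 gives $\sqrt\delta\,|M|\le C+C\delta^{5/2}e^{\lambda_*y}$. With Eq. (10),

$$
|F|\le\frac{C}{e^{\lambda_*y}-1}+C\delta^{5/2}.
$$

Both terms of Eq. (11) are therefore $O(d^{-2})$. Since $M$ is entire and real on the axis, taking real parts gives $\sqrt\delta\int\eta M\,(d\nu-dk)=O(d^{-2})$.

By properties 2 and 3, $\int\eta\Delta\,dk=\delta[\zeta_*+O(\delta)]$. Inserting both estimates in Eq. (C1), we obtain, uniformly in $s$,

$$
\int_K(T_s-T_0)\,dE=\mathcal A\zeta_*\Big(\frac{\pi v_*}{d}\Big)^{3/2}-c_1\sqrt\delta\int\eta\Delta\,d\nu-\mathcal L+O(d^{-2}). \tag{C2}
$$

The two subtracted terms are nonnegative. Together with Eq. (9), this proves Eq. (14).

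## Appendix D: Scattering by the optimal grating

For the static potential (16), Eq. (9) is an equality. It remains to show that the two subtracted terms in Eq. (C2) can be made an arbitrarily small multiple of $d^{-3/2}$. Fix $\Lambda$, so that $\varepsilon$ is of order $d^{-7/8}$. Constants in this Appendix may depend on $\Lambda$.

For real $k>0$ write $\psi=A(x)(1,\kappa)+B(x)(\kappa,1)$. The Dirac equation becomes

$$
A'=ikA-\frac{iW}k(EA+B),\qquad B'=-ikB+\frac{iW}k(A+EB).
$$

The amplitude $\rho$ is $A/B$ at $x=-d$, given that $A=0$ to the left of the grating. These equations imply $|A/B|'\le|W|(1-|A/B|^2)/k$. Hence

$$
|\rho|\le\tanh4\Lambda<1\qquad(k\ge k_*/2). \tag{D1}
$$

Let $P\in SU(1,1)$ be the transfer matrix of $(A,B)$ over one period $L=\pi/k_*$. Then $\rho=(P^N)_{12}/(P^N)_{22}$ and $|(P^N)_{22}|\ge1$. Since $W$ has zero mean, first-order perturbation theory gives

$$
P=e^{ikL\sigma_3}(1+P_1)+O(\varepsilon^2/k),\qquad \operatorname{tr}P=2\cos kL+O(\varepsilon^2).
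$$

Here $P_1$ is off-diagonal, and

$$
(P_1)_{12}=\overline{(P_1)_{21}}=-\frac ik\int_0^L2k_*\varepsilon\cos(2k_*x+\phi_0)\,e^{-2ikx}\,dx=O(\varepsilon),
$$

uniformly for bounded $k$. The remainder is $O(\varepsilon^2)$ in the original basis $(a,b)$. The change of basis costs a factor $1/k$ but does not affect the trace.

**The loss term.** For $0<k<k_*$ put $\mu=\min(k,k_*-k)$. If $\mu\ge C\varepsilon$ with $C$ large, then $\operatorname{tr}P=2\cos\Phi$ with $|\sin\Phi|\ge\mu/C$. The identity $(P^N)_{12}=P_{12}\sin N\Phi/\sin\Phi$ then gives

$$
|\rho|\le\min(1,C\varepsilon/\mu).
$$

For $k<k_*/2$ use $T_0/|1-\omega|\le2$ and $dE\le k\,dk$. For $k>k_*/2$ use Eq. (D1) and $T_0^2\le C\mu$. In both cases the integrand of $\mathcal L$, taken with respect to $k$, is at most $C\mu\min(1,\varepsilon^2/\mu^2)$. Thus

$$
\mathcal L=O(\varepsilon^2\ln d)=o(d^{-3/2}).
$$

**The resonance term.** For fixed $X$ we have $k=k_*+O(1/d)$, and

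$$
P=-\left[1+\varepsilon L\,\Sigma+O(\varepsilon^2+d^{-1})\right],\qquad
\Sigma=\begin{pmatrix}0&-ie^{i\phi_0}\\ ie^{-i\phi_0}&0\end{pmatrix}.
$$

Because $N\varepsilon L=\Lambda$ and $N(\varepsilon^2+d^{-1})\to0$, we get $P^N=(-1)^Ne^{\Lambda\Sigma}+o(1)$. Hence $\rho=-ie^{i\phi_0}\tanh\Lambda+o(1)$, uniformly in $\phi_0$.

The amplitude $r$ is continuous, and $|r(k_*)|=1$. For each $d$ we can therefore choose $\phi_0$ so that

$$
-ie^{i\phi_0}\,r(k_*)\,e^{2ik_*d}=e^{2\pi i\theta}.
$$

Then $\omega\to e^{2\pi i(\theta-X)}\tanh\Lambda$. By Eq. (D1), $\nu$ has a uniformly bounded density on the support of $\eta$. Dominated convergence gives

$$
\frac1\delta\int\eta\Delta\,d\nu\;\longrightarrow\;\int\Delta(X)\,\frac{1-\tanh^2\Lambda}{|1-e^{2\pi i(\theta-X)}\tanh\Lambda|^2}\,dX .
$$

The fraction is the Poisson kernel. As $\Lambda\to\infty$, the right-hand side therefore tends to $\sum_n\Delta(\theta+n)=0$. Letting first $d\to\infty$ and then $\Lambda\to\infty$ in Eq. (C2), and combining with Eq. (14), proves Eq. (15).
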